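\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\E{\mathbb{E}}
\def\ch{\mathsf{c}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bz{\boldsymbol{z}}
\def\PF{P_{\mathrm F}}
\def\PS{P_{\mathrm S}}

\title{The Factor-Two Law for Serial Belief Propagation Decoding of Low-Density Parity-Check Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of iterations needed by belief propagation decoding of low-density parity-check codes over binary memoryless symmetric (BMS) channels.
Serial schedules, which update the variable nodes or the check nodes one after another, have long been observed to need half as many iterations as the flooding schedule.
For code ensembles, this has been proved only on the erasure channel.
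We prove it in the limit of large blocklength and many iterations, uniformly over all BMS channels whose capacity is bounded away from zero.
The result covers standard irregular ensembles and, under mild structural conditions, protograph and multi-edge-type ensembles.
It holds for every order of the nodes of the base graph, so that no such order is asymptotically better than another.
Nothing is assumed about the number or the nondegeneracy of the fixed points of density evolution.
The factor two comes from a reversal symmetry of paths in the computation tree.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} cost of decoding a low-density parity-check (LDPC) code by \textit{belief propagation} (BP) is proportional to the number of iterations, and this number depends on the order in which messages are updated.
The \textit{flooding} schedule updates all nodes of one side of the Tanner graph at once.
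A \textit{serial} schedule visits them one after another and always uses the newest messages.
It is called shuffled decoding when the variable nodes are visited~\cite{KK,ZF} and layered decoding when the check nodes are visited~\cite{MS,Ho}.
Each message is updated once per iteration in all of these schedules.
In this paper, we determine how many iterations a serial schedule saves when decoding is slow, as it is near the threshold.

Let $\PF(j)$ and $\PS(j)$ denote the bit error probabilities after $j$ flooding and $j$ serial iterations in the limit of large blocklength.
Both are given by \textit{density evolution}~\cite{RU01,SLG}.
Kfir and Kanter~\cite{KK} found in simulations on the binary symmetric channel that serial decoding takes about half the time of flooding, whatever the construction and the rate of the code.
In our notation, their rule reads
\begin{equation}
\PS(j/2)\approx\PF(j).\label{eq:rule}
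\end{equation}
They also asked whether a special order of the nodes can give a factor greater than two.

Sharon, Litsyn, and Goldberger~\cite{SLG} derived density evolution for serial schedules on standard ensembles.
They confirmed \eqref{eq:rule} numerically near the threshold, and proved it, under additional assumptions, for the binary erasure channel (BEC).
Goldberger and Kfir~\cite{GK} proved a factor of two for graphs consisting of a single path.
To our knowledge, \eqref{eq:rule} has remained open for code ensembles on every other channel.
Density evolution is a scalar recursion in the case of~\cite{SLG}, whereas on a general binary memoryless symmetric (BMS) channel it acts on probability measures, and little is known about its fixed points.

The question of the order has been studied by optimization.
For the codes of the 5G standard, well chosen orders save more than $20\%$ of the messages when only a few iterations are allowed~\cite{Ch}.
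Generalized serial schedules, which go beyond visiting the nodes in turn, can be several times faster than flooding~\cite{SPL}.
These results do not say whether the order of the nodes matters when the number of iterations is large.
There is a classical precedent for linear systems: for a symmetric nonnegative Jacobi matrix with spectral radius near one, the Gauss--Seidel method is asymptotically twice as fast as the Jacobi method for every ordering~\cite{Va}.

Our main result is that \eqref{eq:rule} holds on all BMS channels, for both kinds of serial schedule, and for every order that is determined by the types of the nodes and by independent randomness.
For a protograph ensemble this includes every order of the nodes of the base graph, so the answer to the question of Kfir and Kanter is negative for these orders.
The idea is to compare the two decoders along a single path of the computation tree.
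In the serial decoder, a message loses one iteration each time it moves to a node which comes earlier in the order.
Each step of a path is such a move in exactly one of its two directions, and at a fixed point of density evolution a path and its reverse carry the same weight.

In Section~\ref{sec:prel}, we define channels, ensembles and schedules.
The main theorem is stated in Subsection~\ref{subsec:state}.
Subsections~\ref{subsec:path} and~\ref{subsec:fixed} introduce the weights of paths.
In Subsection~\ref{subsec:plateau}, we show that the total weight cannot grow exponentially where the decoder is slow, and in Subsection~\ref{subsec:delay}, we show that a typical path loses half an iteration per step.
The proof is completed in Subsection~\ref{subsec:proof}.
Section~\ref{sec:count} treats the number of iterations near the threshold, and Section~\ref{sec:conc} lists the remaining problems.

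\section{Preliminaries}\label{sec:prel}
\subsection{Channels}
A BMS channel with uniform input $X\in\{\pm1\}$ and output $Y$ is identified with the law $\mathsf x$ of $D=\E[X\mid Y]$, which is an even probability measure on $[-1,1]$.
These laws form a compact set in the weak topology.
The channel is \textit{useless} if $D=0$ and \textit{perfect} if $|D|=1$ almost surely.
We write $\mathsf x\preceq\mathsf y$ if $\mathsf x$ is degraded with respect to $\mathsf y$.
For independent $D\sim\mathsf x$ and $A\sim\mathsf a$, the variable-node and check-node operations are
\begin{align*}
\int\varphi\,d(\mathsf x\circledast\mathsf a)&=\E\Bigl[(1+AD)\,\varphi\Bigl(\frac{A+D}{1+AD}\Bigr)\Bigr]\\
\int\varphi\,d(\mathsf x\boxtimes\mathsf a)&=\E[\varphi(AD)].
\end{align*}
They are bilinear and continuous, and they preserve degradation~\cite{MCT}.

For $z\in(-1,1)$, define the \textit{profile} of $\mathsf x$ and a weight by
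\begin{equation*}
k_{\mathsf x}(z):=\tfrac12\bigl(1-\E|D-z|\bigr),\qquad\omega(z):=(1-z^2)^{-3/2}.
\end{equation*}
Then $0\le k_{\mathsf x}(z)\le(1-|z|)/2$, the error probability is $k_{\mathsf x}(0)$, and $\mathsf x\preceq\mathsf y$ implies $k_{\mathsf x}\ge k_{\mathsf y}$.
If $\varphi''=\psi$ and $\psi/\omega$ is bounded, then
\begin{equation}
\int\varphi\,d\mathsf y-\int\varphi\,d\mathsf x=\int_{-1}^1\psi\,(k_{\mathsf x}-k_{\mathsf y})\,dz.\label{eq:parts}
\end{equation}
In particular, $\int\omega k_{\mathsf x}$ is the Bhattacharyya parameter $B(\mathsf x)=\E\sqrt{1-D^2}$.
We use the distance
\begin{equation*}
d(\mathsf x,\mathsf y):=\int\omega\,|k_{\mathsf x}-k_{\mathsf y}|\le1.
\end{equation*}
It is convex, and it equals $B(\mathsf x)-B(\mathsf y)$ when $\mathsf x\preceq\mathsf y$.
By dominated convergence and compactness, it induces the weak topology, and so does the same integral without $\omega$.
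For tuples of channels, $d$ is the maximum over the coordinates.

\subsection{Code ensembles}
We use multi-edge-type ensembles~\cite{MCT}.
There are $J$ types of nodes, each of which is a variable type or a check type with at least two sockets.
The Tanner graph has $\nu_an$ nodes of type $a$, and sockets of the same edge type are matched uniformly at random.
Let $\pi(s,s')$ be the probability that a copy of socket $s$ is matched to a copy of socket $s'$, and let $\nu(s)$ be $\nu_a$ for the type $a$ that owns $s$.
Counting edges gives
\begin{equation}
\nu(s)\pi(s,s')=\nu(s')\pi(s',s).\label{eq:balance}
\end{equation}
A standard irregular ensemble has one edge type.
A protograph ensemble has one edge type for each edge of its base graph.

Let $\ch$ be the communication channel.
Each type has a \textit{local channel}.
For a variable type it is $\ch$, or the useless channel if the type is punctured.
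Variable nodes of degree one are absorbed into their checks: the local channel of a check type is the $\boxtimes$-product of one copy of $\ch$ for each such neighbor, and is perfect if there is none.

A \textit{passage} is an ordered pair of distinct sockets of one type.
A \textit{path} $\gamma$ of length $|\gamma|=l$ is a sequence of passages $(s_1,s_1'),\dotsc,(s_l,s_l')$ with $\pi(s_i',s_{i+1})>0$ for $i<l$.
By \eqref{eq:balance}, the reverse of a path is a path.

\subsection{Schedules and density evolution}
We call the side which is visited by the schedule \textit{active}.
It may be either side.
The decoder stores the messages leaving the active nodes, and the other messages are computed from the stored ones when needed.
A \textit{state} $\bx=(\mathsf x_s)_{s\in\mathcal S}$ lists the laws of the stored messages, where $\mathcal S$ is the set of active sockets.
The law entering a socket $s$ is the $\pi(s,\cdot)$-mixture of the laws leaving its partners.
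The law leaving a socket is the product of the local channel and the laws entering the other sockets of the type.
Applying these rules to both sides gives the density evolution map $F=(F_s)_{s\in\mathcal S}$.
Let $P(\bx)$ be the bit error probability in state $\bx$, averaged over the variable types.
Both $F$ and $P$ are continuous in $(\ch,\bx)$ and monotone in $\bx$.

The flooding schedule is $\bx_{j+1}=F(\bx_j)$, where $\bx_0$ is useless, and $\PF(j):=P(\bx_j)$.
Initializing the variable nodes with their channel outputs instead would shift all iteration counts by at most one.

In a serial schedule, every active node independently draws a \textit{position} $u\in(0,1)$ from a law which depends on its type, and is updated at the times $u,u+1,\dotsc$.
We write $\mu_s$ for this law for the type that owns $s$.
Uniform positions give a random order.
Deterministic positions give an arbitrary order of the nodes of a base graph.
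Let $t\ominus u$ be the largest number below $t$ which is congruent to $u$ modulo $1$.
Let $F^t$ be $F$ if $t>0$, and the constant map with value $\bx_0$ if $t\le0$.
Define $\bz(0,t):=\bx_0$ and
\begin{equation}
\mathsf z_s(j+1,t):=\int F_s^{\,t\ominus u}\bigl(\bz(j,t\ominus u)\bigr)\,\mu_s(du).\label{eq:z}
\end{equation}
This describes the messages stored just before time $t$, with the computation tree cut after $j$ active levels.
The state $\bz(j,t)$ is nondecreasing for $\preceq$ in both arguments, and it equals $\bx_j$ for $t\ge j$.
We put
\begin{equation*}
\by(t):=\lim_{j\to\infty}\bz(j,t),\qquad\PS(t):=P(\by(t)).
\end{equation*}
Then $\by$ satisfies \eqref{eq:z} with the index $j$ removed.
If all positions are equal to $1/2$, then $\by(j)=\bx_j$, so flooding is a special case.

For a path with $m$ active passages and a starting time $t_0=t$, draw independent positions $u_1,\dotsc,u_m$ for these passages and put $t_i:=t_{i-1}\ominus u_i$.
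The \textit{delay} of the path is $\tau:=t-t_m\in(0,m]$.
If $\tau\le1$, the numbers $t\ominus u_i$ are strictly decreasing.
At least $\lceil m/J\rceil$ of them have the same law, and therefore
\begin{equation}
\Pr(\tau\le1)\le1/\lceil m/J\rceil!\,.\label{eq:run}
\end{equation}
It follows that the computation tree at any finite time is almost surely finite.
By the usual argument~\cite{RU01,SLG}, $\PS(t)$ for an integer $t$ is the large-blocklength limit of the bit error probability after $t$ serial iterations.

\subsection{Assumptions}
We fix an ensemble and a serial schedule with the following properties.
\begin{enumerate}
\item[A1.] Every passage can be joined to every passage by a path. Every sufficiently long path visits a check type with at least three sockets.
\item[A2.] If $\ch$ is not useless, then after finitely many flooding iterations no check socket receives a useless law.
\item[A3.] At every fixed point of $F$, either all variable types have positive error probability or none has.
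\item[A4.] Two consecutive active passages of a path have different positions almost surely.
\end{enumerate}
A standard ensemble with variable degrees at least two and check degrees at least three, decoded in random order, satisfies all four.
A connected protograph with such degrees satisfies A1, because the nonbacktracking walk on it is irreducible.
If it has no parallel edges, then A4 holds for every order of its active nodes.
Condition A2 says that punctured bits can be recovered, and it is automatic without puncturing.
Condition A3 excludes a subcode which can be decoded completely without releasing the other bits.
It can be dropped if $P$ is taken to be the minimum over the variable types instead of the average.

\section{Main result}
\subsection{Statement}\label{subsec:state}
\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1/2)$ there is $j_0$ such that, for all $j\ge j_0$ and all BMS channels of capacity at least $\epsilon$,
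\begin{equation*}
\PS\bigl(\lceil(\tfrac12+\epsilon)j\rceil\bigr)-\epsilon\le\PF(j)\le\PS\bigl(\lfloor(\tfrac12-\epsilon)j\rfloor\bigr)+\epsilon.
\end{equation*}
\end{theorem}
We derive this from a sharper statement.
It says that $\bz(j,t)$ is exponentially close to the flooding state on one side of the line $t=j/2$, and to the serial state on the other side.

\begin{theorem}\label{thm:exp}
For $\epsilon\in(0,1/2)$ and $\delta>0$ there are $K,\theta>0$ with the following property.
Let the channel have capacity at least $\delta$, and let $j_*,t_*\le\infty$ be the least nonnegative integers with $\PF(j_*)<\delta$ and $\PS(t_*)<\delta$, respectively.
Then
\begin{align}
d(\bz(j,t),\bx_j)&\le Ke^{\theta((1/2+\epsilon)j-t)}&&\text{if }j\le j_*\label{eq:upper}\\
d(\bz(j,t),\by(t))&\le Ke^{\theta(t-(1/2-\epsilon)j)}&&\text{if }t\le t_*.\label{eq:lower}
\end{align}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
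Apply Theorem~\ref{thm:exp} with both parameters equal to $\epsilon/2$, and note that $P$ is uniformly continuous.
Let $t=\lceil(\frac12+\epsilon)j\rceil$ and $i=\min(j,j_*)$.
For large $j$, \eqref{eq:upper} gives
\begin{equation*}
\PS(t)\le P(\bz(i,t))\le\PF(i)+\epsilon/2\le\PF(j)+\epsilon.
\end{equation*}
Let $t=\lfloor(\frac12-\epsilon)j\rfloor$ and $t'=\min(t,t_*)$.
For large $j$, \eqref{eq:lower} gives $\PF(j)\le P(\bz(j,t'))\le\PS(t')+\epsilon/2\le\PS(t)+\epsilon$.
\end{IEEEproof}

\subsection{Expansion along a path}\label{subsec:path}
Given $(\ch,\bx)$, the \textit{side law} of a passage is the product of the local channel and the laws entering all sockets of the type other than the two of the passage.
Let $A$ have the side law, and attach to a variable passage and to a check passage the matrices
\begin{equation*}
M=\begin{pmatrix}1&A\\A&1\end{pmatrix}\quad\text{and}\quad M=\begin{pmatrix}1&0\\0&A\end{pmatrix}
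\end{equation*}
respectively.
For any product $M=(m_{ab})$ of such matrices, define
\begin{equation*}
L_M\psi(z):=\frac{(\det M)^2}{(m_{11}+m_{12}z)^3}\,\psi\Bigl(\frac{m_{21}+m_{22}z}{m_{11}+m_{12}z}\Bigr)
\end{equation*}
with $L_M:=0$ if $\det M=0$.
If $\det M\ne0$, the denominator is positive on $(-1,1)$.
If $\varphi''=\psi$, then $L_M\psi$ is the second derivative of
\begin{equation*}
(m_{11}+m_{12}z)\,\varphi\Bigl(\frac{m_{21}+m_{22}z}{m_{11}+m_{12}z}\Bigr).
\end{equation*}
Hence $L_{M'}L_M=L_{MM'}$, and \eqref{eq:parts} gives, for either operation $*$ and side law $\mathsf a$,
\begin{equation}
\int\psi\,(k_{\mathsf x*\mathsf a}-k_{\mathsf y*\mathsf a})=\int\E[L_M\psi]\,(k_{\mathsf x}-k_{\mathsf y}).\label{eq:one}
\end{equation}
A direct calculation shows that
\begin{equation}
\frac{L_M\omega(z)}{\omega(z)}=\begin{cases}\sqrt{1-A^2},&\text{variable passage}\\A^2\omega(Az)/\omega(z),&\text{check passage.}\end{cases}\label{eq:factor}
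\end{equation}
Both values lie in $[0,1]$.

For a path $\gamma$ with given side laws and independent matrices $M_1,\dotsc,M_l$, let $L_\gamma:=\E L_{M_1\dotsm M_l}$.
We define the lower and upper \textit{weights}
\begin{equation*}
w(\gamma):=L_\gamma1(0),\qquad W(\gamma):=\sup_z\frac{L_\gamma\omega(z)}{\omega(z)}
\end{equation*}
so that $w\le W\le1$.
On the BEC the two weights coincide, and they are the products obtained by averaging out the trees attached to a path in the finite-length analysis of~\cite{MTKS}.

\begin{lemma}\label{lem:basic}
The weights have the following properties.
\begin{enumerate}
\item[a)] $L_\gamma1\ge w(\gamma)$ everywhere. Moreover, $w(\gamma\gamma')\ge w(\gamma)w(\gamma')$ and $W(\gamma\gamma')\le W(\gamma)W(\gamma')$.
\item[b)] $w$ is unchanged if the sequence of passages, with their side laws, is reversed.
\item[c)] As functions of the side laws, $w$ is lower semicontinuous and $W$ is upper semicontinuous.
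\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The function $L_\gamma1$ is a mixture of functions $(1+az)^{-3}$ with $|a|\le1$, so it is convex.
It is even because the side laws are even.
Its minimum is thus at $0$, and a) follows since the operators are positive.
Next, $w(\gamma)=\E[(\det M)^2/m_{11}^3]$ for $M=M_1\dotsm M_l$.
The factors are symmetric matrices, so reversal transposes $M$, which proves b).
The integrand is nonnegative and lower semicontinuous, which proves the first half of c).

For the second half, let the side laws converge, and realize the side variables so that they converge almost surely.
Let $z_n\to z\in[-1,1]$.
The ratio $L_M\omega(z_n)/\omega(z_n)$ is a product of the factors \eqref{eq:factor}, evaluated at the successive images of $z_n$.
It tends to $0$ if $|A|\to1$ at some variable passage.
Otherwise, if $|z|<1$, it tends to the ratio of the limiting variables at $z$.
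If $|z|=1$, the images tend to $\pm1$ until they meet a check passage with limit $|A|<1$, and the factor of that passage tends to $0$.
If there is no such passage, the upper limit is at most the product of the variable factors, which is then the ratio of the limiting variables at $0$.
Fatou's lemma finishes the proof.
\end{IEEEproof}

Let $\Gamma_m(s)$ be the set of paths of length $2m$ which start at the active socket $s$, each taken together with an active socket $s'$ to which its last socket can be matched.
We say that such a path has $m$ \textit{steps} and ends at $s'$.
Let $p(\gamma)$ be the product of the $2m$ factors $\pi$ along it.
Fix $C\ge1$ with $\sum_{\gamma\in\Gamma_m(s)}p(\gamma)\le C^m$ for all $m$ and $s$.

The map $F$ is a polynomial in the state.
We write the difference of two of its values as the integral of its derivative over the segment between the two states.
By the product rule, this derivative is a sum over $\Gamma_1(s)$, and \eqref{eq:one} applies to each term.
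Now let $\boldsymbol f(i,t)$ and $\boldsymbol g(i,t)$ both satisfy \eqref{eq:z} with $F$ in place of $F^t$.
Repeating the calculation $m$ times gives
\begin{multline*}
\int\psi\,(k_{\mathsf f_s(m,t)}-k_{\mathsf g_s(m,t)})\\
=\sum_{\gamma\in\Gamma_m(s)}p(\gamma)\,\E\int\tilde L_\gamma\psi\,(k_{\mathsf f_{s'}(0,t-\tau)}-k_{\mathsf g_{s'}(0,t-\tau)}).
\end{multline*}
The tilde means that the side laws of the $i$-th step are computed from the state
\begin{equation*}
\lambda_i\boldsymbol f(m-i,t_i)+(1-\lambda_i)\boldsymbol g(m-i,t_i).
\end{equation*}
The expectation is over the positions and over independent uniform variables $\lambda_i\in[0,1]$.
Taking for $\psi$ the weight $\omega$ times a sign, we obtain
\begin{multline}
d(\mathsf f_s(m,t),\mathsf g_s(m,t))\\
\le\sum_{\gamma}p(\gamma)\,\E\bigl[\tilde W(\gamma)\,d(\boldsymbol f(0,t-\tau),\boldsymbol g(0,t-\tau))\bigr].\label{eq:up}
\end{multline}
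If $\boldsymbol f\preceq\boldsymbol g$ throughout, we take $\psi=1$ and obtain, with $\Delta(\mathsf f,\mathsf g):=\int(k_{\mathsf f}-k_{\mathsf g})$,
\begin{multline}
\Delta(\mathsf f_s(m,t),\mathsf g_s(m,t))\\
\ge\sum_{\gamma}p(\gamma)\,\E\bigl[\tilde w(\gamma)\,\Delta(\mathsf f_{s'}(0,t-\tau),\mathsf g_{s'}(0,t-\tau))\bigr].\label{eq:down}
\end{multline}
Inequality \eqref{eq:up} remains true if the same updates are replaced by the useless channel in both recursions, since the corresponding terms vanish.
Inequality \eqref{eq:down} remains true if updates are so replaced in $\boldsymbol f$ only, since this increases its profiles.

\subsection{Path weights at a fixed point}\label{subsec:fixed}
We call $(\ch,\bx)$ a \textit{regular fixed point} if $F(\bx)=\bx$, $P(\bx)>0$ and $\ch$ is not useless.
Since $\bx\succeq\bx_j$ for all $j$, A2 shows that no check passage has a useless side law.
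By A3, no variable passage has a perfect side law.
Thus every passage, and hence every path, has $w>0$.
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:compare}
At a regular fixed point, $W(\gamma)/w(\gamma)$ is bounded over all paths $\gamma$.
\end{lemma}

We write $\asymp$ for equality up to factors which depend only on the fixed point.
Put
\begin{equation*}
q(\gamma):=w(\gamma)\,\nu(s_1)\prod_{i<l}\pi(s_i',s_{i+1}),\qquad Z_l:=\sum_{|\gamma|=l}q(\gamma).
\end{equation*}
A passage and its reverse have the same side law.
By \eqref{eq:balance} and Lemma~\ref{lem:basic}, $q$ is therefore invariant under reversal.
By Lemmas~\ref{lem:basic} and~\ref{lem:compare},
\begin{equation}
q(\gamma\gamma')\asymp q(\gamma)q(\gamma')\label{eq:quasi}
\end{equation}
whenever $\gamma\gamma'$ is a path.

By A1, any path can be given a prescribed first passage by attaching a path of bounded length in front and then cutting it back to its original length.
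This map has bounded fibers and changes $q$ by a bounded factor.
Hence prescribing the first passage changes $Z_l$ only by a bounded factor, and the same holds for the last passage.
Together with \eqref{eq:quasi}, this gives $Z_{l+l'}\asymp Z_lZ_{l'}$.
By Fekete's lemma, there is $r>0$ with
\begin{equation*}
Z_l\asymp r^l.
\end{equation*}
We call $r$ the \textit{growth rate} of the fixed point.

\subsection{The growth rate at a plateau}\label{subsec:plateau}
In this subsection, $\by$ may belong to the given serial schedule or to flooding.
A pair $(\ch,\bx)$ is a \textit{plateau} if there are channels $\ch_n\to\ch$ and integers $b_n\to\infty$ such that the trajectories for $\ch_n$ satisfy $\by(b_n-t)\to\bx$ for every fixed $t\ge0$.
By \eqref{eq:z}, a plateau is a fixed point.
By a diagonal argument, the plateaus form a closed set.

\begin{lemma}\label{lem:plateau}
A plateau which is a regular fixed point has growth rate $r\le1$.
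\end{lemma}
\begin{IEEEproof}
Suppose that $r>1$.
Choose $m$ such that, for every $s'$, the sum of $p(\gamma)w(\gamma)$ over all $m$-step paths ending at $s'$ is at least $3$.
By Lemma~\ref{lem:basic}, there is $\rho>0$ such that $\tilde w(\gamma)\ge\frac23w(\gamma)$ for these paths whenever the channel and the states involved are within $2\rho$ of $(\ch,\bx)$.
By A2, $\bx\ne\bx_0$, so we may assume $d(\bx_0,\bx)>\rho$.

Let $a_n$ be the least integer with $d(\by(a_n-m),\bx)\le\rho$.
Then $b_n-a_n\to\infty$.
By monotonicity, $\by(t)$ is within $2\rho$ of $\bx$ for $a_n-m\le t\le b_n$ and large $n$.
Put $N(t):=\sum_s\int k_{\mathsf y_s(t)}$, a nonincreasing function.
Apply \eqref{eq:down} at $t=0$ to $\boldsymbol f(i,t)=\by(a_n+t)$ and $\boldsymbol g(i,t)=\by(b_n+t)$, and sum over $s$.
Since $0<\tau\le m$,
\begin{equation*}
N(a_n)-N(b_n)\ge2\bigl(N(a_n)-N(b_n-m)\bigr).
\end{equation*}
As $N(b_n-m)-N(b_n)\to0$, this forces $N(a_n)-N(b_n)\to0$.

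Now apply \eqref{eq:down} to the same pair with $m'=(m+1)(J+1)$ steps.
By \eqref{eq:run}, every path of this length has $\tau>m+1$ with probability at least $2^{-m-1}$.
Independently, with probability bounded away from zero, all $\lambda_i$ are so small that $\tilde w(\gamma)\ge w(\gamma)/2$ for large $n$, because the states $\boldsymbol g$ tend to $\bx$.
Hence, for some $\alpha>0$,
\begin{equation*}
N(a_n)-N(b_n)\ge\alpha\bigl(N(a_n-m-1)-N(b_n-m')\bigr).
\end{equation*}
It follows that $\by(a_n-m-1)\to\bx$, which contradicts the minimality of $a_n$.
\end{IEEEproof}

\subsection{The delay of a typical path}\label{subsec:delay}
From now on, delays refer to the given serial schedule.
The following lemma is the source of the factor two.

\begin{lemma}\label{lem:half}
At a regular fixed point, draw a path of length $2m$ from the law $Q_{2m}:=q/Z_{2m}$.
Then $\tau/m\to1/2$ in probability, uniformly in the starting time.
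\end{lemma}
\begin{IEEEproof}
We first construct an ergodic law on infinite paths, as in the theory of Gibbs measures~\cite{Bo}.
Under $Q_l$, the probability of seeing a given path $\gamma$ at any given place is $\asymp q(\gamma)r^{-|\gamma|}$.
Averaging over the places and passing to a subsequential limit gives a stationary law $Q$ with
\begin{equation}
Q[\gamma]\asymp q(\gamma)r^{-|\gamma|}.\label{eq:gibbs}
\end{equation}
Given $\gamma$ and $\gamma'$, any path of length $l$ can be placed between them with two connecting paths of bounded length.
By \eqref{eq:quasi} and \eqref{eq:gibbs}, the probabilities of seeing $\gamma$, a gap of length $g$, and $\gamma'$, summed over $l\le g\le l+O(1)$, are at least a constant times $Q[\gamma]Q[\gamma']$.
Thus, if $\sigma$ is the shift, there is $\alpha>0$ with
\begin{equation*}
\liminf_{l\to\infty}\frac1l\sum_{g<l}Q(U\cap\sigma^{-g}V)\ge\alpha\,Q(U)Q(V)
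\end{equation*}
for finite unions of cylinders, and by approximation for all events $U,V$.
Taking an invariant event and its complement shows that $Q$ is ergodic.

Let $\langle v\rangle\in(0,1]$ be congruent to $v$ modulo $1$.
Up to an error of at most $1$, we have $\tau=\sum_{i<m}\langle u_i-u_{i+1}\rangle$.
Given the path, this sum has variance $O(m)$, and its mean is an ergodic sum of a function of three consecutive passages.
Hence $\tau/m$ converges in probability under $Q$ to a constant $\bar\tau$.
By \eqref{eq:gibbs}, the same holds under $Q_{2m}$.

By A4, $\langle u_i-u_{i+1}\rangle+\langle u_{i+1}-u_i\rangle=1$ almost surely.
The delays of a path and of its reverse, with the same positions, therefore add up to $m+O(1)$.
Since $Q_{2m}$ is invariant under reversal, $\bar\tau=1/2$.
\end{IEEEproof}

Fix $\epsilon$ and $\delta$ as in Theorem~\ref{thm:exp}.
Let $\mathcal K$ be the set of plateaus, of either schedule, for which both the capacity of $\ch$ and $P(\bx)$ are at least $\delta$.
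It is a compact set of regular fixed points.

\begin{lemma}\label{lem:block}
There are $\theta>0$, $\eta\in(0,1)$ and $m_*$ such that every point of $\mathcal K$ has an $m\le m_*$ with the following property.
If the channel and the states involved are within $4\eta$ of this point, then, for all $s$ and all starting times,
\begin{equation}
\sum_{\gamma\in\Gamma_m(s)}p(\gamma)\,\E\bigl[\tilde W(\gamma)e^{\theta|\tau-m/2|}\bigr]\le e^{\epsilon\theta m}.\label{eq:block}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix a point of $\mathcal K$.
For $\theta\ge0$, let $G_m(\theta)$ be the supremum of the left-hand side of \eqref{eq:block} over $s$ and the starting time, with the weights $W$ of this point.
It is submultiplicative in $m$ and log-convex in $\theta$.
Hence
\begin{equation*}
\Lambda(\theta):=\lim_{m\to\infty}\frac{\log G_m(\theta)}m=\inf_m\frac{\log G_m(\theta)}m
\end{equation*}
is convex.
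By Lemma~\ref{lem:compare}, $pW\asymp q$, and by Lemma~\ref{lem:plateau}, $Z_{2m}$ is bounded.
Therefore $\Lambda(0)\le0$, and Lemma~\ref{lem:half} shows that $\limsup_mG_m(h/m)$ is bounded by a constant which does not depend on $h>0$.
Choose $h$ such that $e^{\epsilon h}$ exceeds this constant.
For large $m$ and $\theta=h/m$, we obtain $\Lambda(\theta)<\epsilon\theta$.
By convexity, the same holds for all smaller $\theta>0$.

Since $W$ is upper semicontinuous, the points with $\Lambda(\theta)<\epsilon\theta$ form a relatively open subset of $\mathcal K$.
These subsets increase to $\mathcal K$ as $\theta$ decreases to $0$, so one value of $\theta$ serves for all points.
Each point then has an $m$ with $G_m(\theta)<e^{\epsilon\theta m}$, and \eqref{eq:block} holds when the channel and the states lie in some open ball around it.
Take a finite cover of $\mathcal K$ by such balls, and choose $\eta$ so that the $4\eta$-neighborhood of every point of $\mathcal K$ lies in one of them.
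\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:exp}}\label{subsec:proof}
For a trajectory of either schedule, call an interval $[a,b]$ with integer ends \textit{quiet} if $b-a\ge m_*$, $d(\by(a),\by(b))\le\eta$, and all pairs $(\ch,\by(t))$ with $a\le t\le b$ are within $2\eta$ of one point of $\mathcal K$.

\begin{lemma}\label{lem:split}
Let the channel have capacity at least $\delta$, and let $T\ge1$ be an integer with $P(\by(T-1))\ge\delta$.
Then $[0,T]$ can be divided into quiet intervals and unit intervals whose number is bounded independently of the channel and of $T$.
\end{lemma}
\begin{IEEEproof}
The sum $\sum_sB(\mathsf y_s(t))$ is nonincreasing and lies in $[0,|\mathcal S|]$.
A greedy choice therefore divides $[0,T-1]$ into at most $|\mathcal S|/\eta+1$ intervals with $d(\by(a),\by(b))\le\eta$, separated by unit intervals.
It suffices to show that those which are not quiet have bounded length.
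Otherwise there is a sequence of them, for varying channels, with lengths $l_n\to\infty$.
Each contains a subinterval of length $\lfloor\sqrt{l_n}\rfloor$ on which the above sum changes by $O(l_n^{-1/2})$.
Along a subsequence, these subintervals define a point of $\mathcal K$.
The intervals are then quiet for large $n$, a contradiction.
\end{IEEEproof}

We prove \eqref{eq:upper} and \eqref{eq:lower} by moving through these intervals.
In each interval, the constant $K$ is multiplied by a bounded factor.

\begin{IEEEproof}[Proof of \eqref{eq:upper}]
Let $\beta=\frac12+\epsilon$ and $E(j,t)=d(\bz(j,t),\bx_j)$.
We use the intervals of the flooding trajectory.
Suppose that
\begin{equation}
E(j,t)\le Ke^{\theta(\beta j-t)}\quad\text{for all real }t\label{eq:H}
\end{equation}
holds at $j=a$ with $K\ge e^\theta$.
This is true at $a=0$, where $E$ vanishes.

Consider a unit interval.
For $t\ge1$, \eqref{eq:up} with one step gives $E(a+1,t)\le Ce^\theta Ke^{\theta(\beta a-t)}$.
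For $t<1$, this bound is at least $1$.
Thus \eqref{eq:H} holds at $a+1$ with the constant $Ce^\theta K$.

Consider a quiet interval $[a,b]$, with $m$ from Lemma~\ref{lem:block}.
Define $t'>0$ by $Ke^{\theta(\beta a-t')}=\eta$.
For $a\le j\le b$ and $t\ge t'$,
\begin{equation*}
\bz(a,t')\preceq\bz(j,t)\preceq\bx_b
\end{equation*}
so $\bz(j,t)$ is within $4\eta$ of the plateau.
Put $K'=Ke^{\theta m}/\eta$.
We show that \eqref{eq:H} with $K'$ passes from $j$ to $j+m$ if $a\le j\le b-m$.
For $t\le t'+m$, the required bound is at least $1$.
For $t>t'+m$, all times which occur in \eqref{eq:up} exceed $t'$, and \eqref{eq:block} gives
\begin{align*}
E(j+m,t)&\le K'e^{\theta(\beta j-t)}\max_s\sum_\gamma p(\gamma)\E\bigl[\tilde W(\gamma)e^{\theta\tau}\bigr]\\
&\le K'e^{\theta(\beta(j+m)-t)}.
\end{align*}
Fewer than $m$ indices remain, and they are treated as unit intervals.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:lower}]
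Let $\beta=\frac12-\epsilon$ and $E(j,t)=d(\bz(j,t),\by(t))$.
We use the intervals of the serial trajectory.
Suppose that
\begin{equation}
E(j,t)\le Ke^{\theta(t-\beta j)}\quad\text{for all }j\ge0\label{eq:Hp}
\end{equation}
holds for all real $t\le a$ with $K\ge1$.
This is true for $a=0$.

Consider a unit interval.
By \eqref{eq:run}, there is $m_0$ such that $C^{m_0}e^{\theta m_0}\Pr(\tau\le1)\le\frac12$ for all paths with $m_0$ steps.
Put $K'=2C^{m_0}e^{\theta m_0}K$.
We prove \eqref{eq:Hp} with $K'$ for $a<t\le a+1$ by induction on $j$.
For $j<m_0$, the bound is at least $1$.
For $j\ge m_0$, apply \eqref{eq:up} with $m_0$ steps and $\tilde W\le1$.
The constant $K$ is available when $\tau>1$, and the constant $K'$ when $\tau\le1$.
Hence
\begin{equation*}
E(j,t)\le\bigl(C^{m_0}e^{\theta m_0}K+\tfrac12K'\bigr)e^{\theta(t-\beta j)}=K'e^{\theta(t-\beta j)}.
\end{equation*}

Consider a quiet interval $[a,b]$, with $m$ from Lemma~\ref{lem:block}.
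After $m$ unit intervals, we may assume \eqref{eq:Hp} for $t\le a+m$.
Let $j'\ge1$ be the least integer with $Ke^{\theta(a-\beta j')}\le\eta$.
For $j\ge j'$ and $a\le t\le b$,
\begin{equation*}
\bz(j',a)\preceq\bz(j,t)\preceq\by(b)
\end{equation*}
so $\bz(j,t)$ is within $4\eta$ of the plateau.
Put $K'=Ke^{\theta m}/\eta$.
We prove \eqref{eq:Hp} with $K'$ for $a+m<t\le b$ by induction on $j$.
For $j<j'+m$, the bound is at least $1$ by the minimality of $j'$.
For $j\ge j'+m$, \eqref{eq:up} and \eqref{eq:block} give
\begin{align*}
E(j,t)&\le K'e^{\theta(t-\beta(j-m))}\max_s\sum_\gamma p(\gamma)\E\bigl[\tilde W(\gamma)e^{-\theta\tau}\bigr]\\
&\le K'e^{\theta(t-\beta j)}.
\end{align*}
By Lemma~\ref{lem:split}, the final constants in both proofs are bounded independently of the channel.
This completes the proof of Theorem~\ref{thm:exp}.
\end{IEEEproof}

\section{The number of iterations near the threshold}\label{sec:count}
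For a target $\delta>0$, let $T_{\mathrm F}(\ch)$ and $T_{\mathrm S}(\ch)$ be the least numbers of flooding and serial iterations after which the bit error probability is at most $\delta$.

\begin{theorem}\label{thm:ratio}
Let $\ch_n\to\ch$, where $\ch$ is not useless and no fixed point for $\ch$ has error probability exactly $\delta$.
If $T_{\mathrm F}(\ch_n)$ is finite and tends to infinity, then
\begin{equation*}
\lim_{n\to\infty}\frac{T_{\mathrm S}(\ch_n)}{T_{\mathrm F}(\ch_n)}=\frac12.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
There are $\xi>0$ and $N$ such that, for large $n$, at most $N$ flooding iterations have error probability in $[\delta-\xi,\delta+\xi]$.
Otherwise the argument of Lemma~\ref{lem:split} would produce a plateau for $\ch$ with error probability $\delta$.
With $T=T_{\mathrm F}(\ch_n)$, we thus have $\PF(T+N)<\delta-\xi$ and $\PF(T-N-1)>\delta+\xi$.
For small $\epsilon<\xi$ and large $n$, Theorem~\ref{thm:main} places $T_{\mathrm S}(\ch_n)$ between $\lfloor(\frac12-\epsilon)(T-N-1)\rfloor$ and $\lceil(\frac12+\epsilon)(T+N)\rceil$.
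\end{IEEEproof}

As an example, take a standard ensemble with all degrees at least three, on the binary symmetric or the Gaussian channel.
An iteration maps a Bhattacharyya parameter $B$ to $O(B^2)$~\cite{MCT}.
Hence no fixed point at the threshold has a small positive error probability, and decoding fails at the threshold itself.
Theorem~\ref{thm:ratio} therefore applies to all sufficiently small $\delta$ as the noise increases to the threshold.

Condition A4 was used only to evaluate $\bar\tau$ in Lemma~\ref{lem:half}.
Suppose instead that the active nodes of a standard ensemble are assigned uniformly at random to $G$ groups, which are updated in turn.
Then $\bar\tau=\E\langle u_1-u_2\rangle=(G+1)/(2G)$ at every regular fixed point.
The same proofs give Theorems~\ref{thm:main}--\ref{thm:ratio} with this value in place of $1/2$.

\section{Conclusion}\label{sec:conc}
We have shown that serial BP decoding is asymptotically twice as fast as flooding on all BMS channels, and that the order of the node types has no effect on this factor.

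The blocklength tends to infinity first in our results, and the ensemble is fixed while the number of iterations grows.
Three problems remain outside this setting.
The first is to bound $T_{\mathrm S}-T_{\mathrm F}/2$, which contains the gain of an optimized order; our compactness argument gives only $o(T_{\mathrm F})$.
The second is to treat orders which are adapted to an individual long Tanner graph or to the received word.
The third is to treat min-sum and quantized decoders, for which monotonicity under degradation is not available.

\appendix[Proof of Lemma~\ref{lem:compare}]
Call a law \textit{soft} if it gives positive mass to $0<|A|<1$.
If no side law is soft, every passage acts on even functions as a multiple of the identity, and $W=w$.
We may thus assume that some side law is soft.
A soft law stays soft under $\boxtimes$ with a law which is not useless, and under $\circledast$ with a law which is not perfect.
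Hence some message is soft, and softness propagates along paths.
By A1, all messages are soft.
Every check type with at least three sockets then has soft side laws, so a positive fraction of the passages of any long path are soft check passages.

For $\zeta\ge0$, let $\kappa_\zeta(\gamma)$ be the product of $\E\sqrt{1-A^2}$ over the variable passages and of $\Pr(|A|\ge1-\zeta)$ over the check passages of $\gamma$.
Below, $c_1,c_2,\dotsc$ are positive constants which depend only on the fixed point.

We first show that, for some $l$,
\begin{equation}
\kappa_0(\gamma)<w(\gamma)\quad\text{whenever }|\gamma|=l.\label{eq:strict}
\end{equation}
Choose two soft check passages of $\gamma$.
Restrict the expectation defining $w(\gamma)$ to the event that $0<|A|<1$ at these two passages and $|A|=1$ at all other check passages.
For large $l$ there are at least $c_1l^2$ choices, and the events are disjoint.
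The restricted laws are even, so Lemma~\ref{lem:basic}\,a) applies to them as well.
The contribution of one event is therefore at least $c_2$ times the product of the restricted weights of the three remaining segments.

By \eqref{eq:factor}, the restricted weight of such a segment $\gamma'$ is
\begin{equation*}
\kappa_0(\gamma')\,\E[\cosh^{-3}H].
\end{equation*}
Here $H$ is a sum of independent terms $\tanh^{-1}A$, one for each variable passage, where $A$ has the side law reweighted by $\sqrt{1-A^2}$.
These terms are symmetric, have finite variance, and have finitely many possible laws.
Pairing terms with equal laws, we write $H=H_1-H_2+H_3$.
The three parts are independent, $H_1$ and $H_2$ have the same law with variance $O(l)$, and $H_3$ has a bounded number of terms.
By Chebyshev's inequality, $O(\sqrt l)$ unit intervals contain half of the mass of $H_1$.
The Cauchy--Schwarz inequality gives $\Pr(|H_1-H_2|\le1)\ge c_3l^{-1/2}$, and hence $\E[\cosh^{-3}H]\ge c_4l^{-1/2}$.
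Summing over the events, we obtain $w(\gamma)\ge c_5l^{1/2}\kappa_0(\gamma)$.
Since also $w(\gamma)>0$, this proves \eqref{eq:strict}.

There are finitely many paths of length $l$, so \eqref{eq:strict} remains true with $\kappa:=\kappa_\zeta$ for some $\zeta\in(0,1)$.
As $\kappa$ is multiplicative and $w$ is supermultiplicative, there is $\chi<1$ such that, for all paths,
\begin{equation}
\kappa(\gamma)\le c_6\chi^{|\gamma|}w(\gamma).\label{eq:gap}
\end{equation}

Call a check passage \textit{weak} if its side variable satisfies $|A|<1-\zeta$.
We split the expectation $L_\gamma\omega$ according to the first and the last weak passage.
By \eqref{eq:factor}, the part without a weak passage is at most $\kappa(\gamma)\omega$.
Otherwise write $\gamma=\gamma_1e\gamma_2e'\gamma_3$, where $e$ and $e'$ are the first and the last weak passage, and apply the five operators in turn.
\begin{enumerate}
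\item The segment $\gamma_1$ maps $\omega$ to at most $\kappa(\gamma_1)\omega$.
\item The passage $e$ maps $\omega$ to at most the constant $\omega(1-\zeta)$.
\item The segment $\gamma_2$, which is not restricted, maps $1$ to a mixture of functions $(1+az)^{-3}$, $|a|\le1$, of total mass $w(\gamma_2)$.
\item The passage $e'$ evaluates this mixture only at points with $|z|\le1-\zeta$. The result is at most $\zeta^{-3}w(\gamma_2)\le\zeta^{-3}w(\gamma_2)\,\omega$.
\item The segment $\gamma_3$ maps $\omega$ to at most $\kappa(\gamma_3)\omega$.
\end{enumerate}
If there is only one weak passage, the third and fourth items are omitted, and we count $\gamma_2$ as an empty path of weight $1$.
Thus
\begin{equation*}
W(\gamma)\le\kappa(\gamma)+c_7\sum_{e,e'}\kappa(\gamma_1)w(\gamma_2)\kappa(\gamma_3).
\end{equation*}
By Lemma~\ref{lem:basic}\,a), $w(\gamma_1)w(\gamma_2)w(\gamma_3)\le c_8w(\gamma)$.
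With \eqref{eq:gap}, we conclude that
\begin{equation*}
W(\gamma)\le c_9\,w(\gamma)\sum_{i,i'\ge0}\chi^{i+i'}
\end{equation*}
which proves the lemma.\hfill$\blacksquare$

\end{document}
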